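# Linear Dilaton Throats and Black Holes for Localized Intersecting Neveu-Schwarz Five-Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth linear dilaton throats for intersecting NS 5-branes, with every brane localized in all of its transverse directions. The branes lie on a quasi-homogeneous curve $W(z_1,z_2)=0$, and the field equations reduce to a boundary value problem for a Toda equation. For positive weights $(a,b)$ and degree $d$ we prove that this problem is solvable exactly when each stack contains fewer than $\kappa=d/(a+b)$ branes, and that the solution is unique. For $k$ NS 5-branes crossed by $k'$ NS$'$ 5-branes we prove that a throat of this type exists exactly when $k\neq k'$. The geometry is ${\bf R}_\rho\times M_5$ with $M_5$ complete, and it is T-dual to a Kähler-Ricci soliton on $|W|<1$ times a cylinder. As a consequence, the two-dimensional black hole and BTZ geometries of parallel five-branes extend to these localized intersections.

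## 1 Introduction

The throat of $k$ parallel NS 5-branes is a linear dilaton direction times $S^3$ [1]. Away from extremality, time and the dilaton direction combine into the two-dimensional black hole $BH_2$, which gives the CGHS limit [2]. Andreas, Curio and Lüst [3] related $BH_2\times S^3\times T^5$ by dualities to $BTZ_3\times S^3\times T^4$ and to the non-extremal five-brane. They also gave a T-dual metric for two intersecting stacks. That metric is extremal, and each stack is smeared along the other.

Localizing the intersection is a nonlinear problem [4], whose second order in perturbation theory was studied in [5]. McOrist and Royston [6] obtained a near-horizon geometry from the conifold, smeared on one circle. Giveon, Kutasov and Pelc [7] proposed that five-branes on a quasi-homogeneous curve are described by a linear dilaton times a circle times a Landau-Ginzburg model.

The closest supergravity result is due to Ohta and Yokono [8]. For two stacks they found linear dilaton solutions by pulling back the parallel throat with a singular change of coordinates. These metrics fail to extend smoothly over $z_1z_2=0$ even at a non-zero transverse separation from the branes. The method appears to be confined to monomial $W$, and they raised the problem of other curves, such as the Argyres-Douglas curves. Here we construct throats which are smooth everywhere off the branes, for both kinds of configuration.

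Set $\alpha'=1$ and write space-time as ${\bf R}^{1,3}\times{\bf C}^2_z\times{\bf C}_w$. The branes lie at $W(z)=w=0$. Here $W=\prod_iW_i^{k_i}$ with $W_i$ irreducible, so the $i$-th stack contains $k_i$ branes. We assume

$$W(y^az_1,y^bz_2)=y^dW(z_1,z_2),\qquad \kappa:=\frac{d}{a+b},$$

with coprime weights $a,b$ and $d>0$. There are two cases.

* **Case I:** $a,b\ge1$.
* **Case II:** $(a,b)=(1,0)$. Then $W=z_1^kP(z_2)$ and $\kappa=k$. This describes $k$ NS 5-branes crossed by $k'=\deg P\geq1$ NS$'$ 5-branes, the configuration of [3].

Define

$$E=\frac{az_1\partial_1+bz_2\partial_2}{a+b},\qquad \delta_tz=\Big(e^{\frac{at}{2(a+b)}}z_1,\ e^{\frac{bt}{2(a+b)}}z_2\Big).$$

By a *throat* we mean a smooth, strictly plurisubharmonic function $u$ on $D=\{|W|<1\}$, invariant under the circle $|y|=1$, such that

$$\det u_{j\bar l}=e^{\mu},\qquad \mu:=Eu,\tag{1.1}$$

and $\mu\to\infty$ at the outer end of every non-trivial $\delta_t$-orbit in $D$. Section 2 shows how $u$ determines the ten-dimensional fields.

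**Theorem.**

1. *In case I, a constant multiple of $W$ admits a throat if and only if $k_i<\kappa$ for all $i$. The modulus of the constant is then determined, and $u$ is unique up to an additive constant.*
2. *In case II, a throat exists if $k'<k$. It can exist only if every zero of $P$ has multiplicity less than $k$. The polynomial $z_1^kz_2^{k'}$ admits a throat, for some choice of weights, if and only if $k\ne k'$.*
3. *The throats so constructed give smooth type II backgrounds with eight supercharges on the whole complement of the branes. They have the form ${\bf R}^{1,3}\times{\bf R}_\rho\times M_5$ with dilaton $\Phi=-\rho/\sqrt\kappa+\Phi_5$, and $M_5$ is complete with bounded curvature. Each stack with $k_i<\kappa$ gives an end of $M_5$ which is asymptotically a local product ${\bf R}\times S^1\times S^3$, with $k_i$ units of flux. In case II there is one further end, asymptotically a local product of a flat cone and an $S^3$ with $k$ units of flux.*
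4. *The backgrounds $BH_2\times M_5\times{\bf R}^3$ and $BTZ_3\times M_5\times T^2$, at level $\kappa$, solve the type II field equations.*

For example, three stacks on distinct lines through the origin have a throat with weights $(1,1)$ exactly when $k_1,k_2,k_3$ obey the strict triangle inequalities. Any number of branes on $z_1^b=z_2^a$ has a throat if $a,b\ge2$ are coprime.

In section 2 we reduce (1.1) to a Toda equation and derive the five-brane background and its T-dual. Section 3 contains the local analysis near the branes. Section 4 proves parts 1 to 3, and section 5 treats the non-extremal geometries.

## 2 The Throat and its Dual Geometry

### 2.1 Reduction to a Toda equation

Let $S$ be the space of non-trivial orbits of the ${\bf C}^*$ action. In case I it is a weighted projective line, and at orbifold points we work in uniformizing charts. In case II it is the $z_2$-plane. Put $(z_1,z_2)=(y^a,\zeta y^b)$ and $\xi=ay^{a+b}/(a+b)$. Then

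$$dz_1\wedge dz_2=d\xi\wedge d\zeta,\qquad E=\xi\partial_\xi,\qquad |W|=|\xi|^\kappa|P(\zeta)|$$

for a polynomial $P$. Any other local coordinate $\zeta$ on $S$ may be used, provided $\xi$ is changed so as to preserve $d\xi\wedge d\zeta$. We have

$$D=\{|\xi|^2<h\},\qquad h=|P|^{-2/\kappa}.$$

The metric $h|d\zeta|^2$ on $S$ is flat except at the points $\zeta_i$ corresponding to the stacks. Near these points $h\sim|\zeta-\zeta_i|^{-2k_i/\kappa}$.

Let $u$ be a throat and put $\sigma=\log|\xi|^2$. Along each orbit $\mu=u_\sigma$ increases strictly from $0$ to $\infty$. We can therefore use $q=e^{-\mu}\in(0,1)$ as a coordinate, and define

$$\psi(q,\zeta)=e^\sigma,\qquad \chi=-\psi_q>0,\qquad p=\sigma_\mu=q\chi/\psi .$$

The Legendre transform $G(\mu,\zeta)=u-\mu\sigma$ obeys $G_\mu=-\sigma$ and $G_{\zeta\bar\zeta}=u_{\zeta\bar\zeta}-|u_{\sigma\zeta}|^2/u_{\sigma\sigma}$. Hence $\det u_{j\bar l}=G_{\zeta\bar\zeta}/(q\chi)$, and (1.1) becomes $G_{\zeta\bar\zeta}=\chi$. Differentiating in $\mu$, and writing $\partial\bar\partial=\partial_\zeta\partial_{\bar\zeta}$, we find

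$$q\,\psi_{qq}+\partial\bar\partial\log\psi=0,\qquad \psi|_{q=0}=h,\qquad \psi|_{q=1}=0 .\tag{2.1}$$

This is a variant of the circle reduction of Kähler metrics in [9].

In case I, let $h_*$ be the metric on $S$ for which $\{|\xi|^2<h_*\}$ is the domain $|z_1|^{2b}+|z_2|^{2a}<1$. It is smooth, $-\log h_*$ is subharmonic, and

$$A:=-\int_S\partial\bar\partial\log h_*\,d^2\zeta=\pi\Big(\frac1a+\frac1b\Big).$$

Since $G+\mu\log h_*$ is a global function on $S$, we have $\int_S\chi=A\mu$. Integrating from $q=1$ gives

$$\int_S\psi=A\,F(q),\qquad F(q):=1-q+q\log q.\tag{2.2}$$

Conversely, let $\psi$ solve (2.1) with $\chi>0$, and with (2.2) in case I. Solve $G_{\zeta\bar\zeta}=\chi$ at one value of $\mu$. In case I the solvability condition for this Poisson equation follows from (2.2). Extend $G$ by $G_\mu=-\sigma$. By (2.1) the equation $G_{\zeta\bar\zeta}=\chi$ then holds for all $\mu$. So $u=G+\mu\sigma$ is strictly plurisubharmonic and solves (1.1) away from the fixed points of $\delta_t$.

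### 2.2 The five-brane background

A potential $K$ for two chiral fields $z_j$ and one twisted chiral field $w$ defines [10]

$$ds_6^2=K_{j\bar l}\,dz_jd\bar z_l-K_{w\bar w}|dw|^2,\qquad B={\rm Re}\,(K_{j\bar w}\,dz_j\wedge d\bar w).$$

We use the following result of [11]. Suppose this metric is positive and $\det K_{j\bar l}=-cK_{w\bar w}$ for a constant $c>0$. Then, with $e^{2\Phi}\propto\det K_{j\bar l}$, its product with ${\bf R}^{1,3}$ is a type II solution with eight supercharges.

Given a throat, put $s=\log|w|^2$ and

$$K(z,w)=\kappa\,\min_t\Big[u(\delta_{-t}z)+\tfrac12t^2-st\Big].\tag{2.3}$$

The second $t$-derivative of the bracket is at least $1$. The minimum is attained at $t=s+\mu$, with $\mu$ evaluated at $\delta_{-t}z$. Thus $K$ is smooth for $w\neq0$, and

$$|\xi|^2=e^t\psi(q,\zeta),\qquad |w|^2=e^tq.\tag{2.4}$$

In particular $q=0$ is the plane $w=0$.

With $x=\log|\xi|^2$ we have $K_x=\kappa\mu$, $K_s=-\kappa t$ and $K_\zeta=\kappa G_\zeta$. Equation (2.4) gives $(1+p)\,d\mu=dx-ds-\sigma_\zeta d\zeta-\sigma_{\bar\zeta}d\bar\zeta$. Differentiating once more,

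$$ds_6^2=\kappa\left[\frac{|d\log\xi-\sigma_\zeta d\zeta|^2+p\,|d\log w|^2}{1+p}+\chi|d\zeta|^2\right].$$

We read off

$$\kappa^{-2}\det K_{j\bar l}=-\kappa^{-1}K_{w\bar w}=\frac{e^{-t}\chi}{\psi+q\chi},$$

so the condition of [11] holds. At a fixed point of $\delta_t$ the function $\mu\geq0$ vanishes, so $d\mu=0$. There $K_{j\bar l}$ is a rescaling of $u_{j\bar l}$ and $-K_{ss}=\kappa$, so the metric is positive at these points too.

Let $\theta=\arg\xi$, $\varphi=\arg w$ and $\Theta=d\theta-{\rm Im}(\sigma_\zeta d\zeta)$. Then

$$d\log\xi-\sigma_\zeta d\zeta=\tfrac12(dt+p\,d\mu)+i\Theta,\qquad d\log w=\tfrac12(dt-d\mu)+i\,d\varphi .$$

The terms $dt\,d\mu$ cancel in the metric. Also $B=-\kappa\,[\frac14dt\wedge ds+\Theta\wedge d\varphi/(1+p)]$, and the first term is closed. With $\rho=\sqrt\kappa\,t/2$ we obtain $ds_6^2=d\rho^2+ds_5^2$ and $\Phi=-\rho/\sqrt\kappa+\Phi_5$, where

$$
\begin{aligned}
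ds_5^2&=\kappa\left[\frac{\chi\,dq^2}{4q\psi}+\frac{\psi\,\Theta^2+q\chi\,d\varphi^2}{\psi+q\chi}+\chi|d\zeta|^2\right],\\
H&=-\kappa\,d\Big(\frac{\psi\,\Theta}{\psi+q\chi}\Big)\wedge d\varphi,\qquad e^{2\Phi_5}=\frac{\chi}{\psi+q\chi}.
\end{aligned}\tag{2.5}
$$

These fields define $M_5$. For parallel branes $\psi=1-q$, and (2.5) is the usual $S^3\times{\bf C}$.

Suppose $\psi$ is smooth up to $q=0$ near a point where $P\ne0$, with $\chi>0$ there. Put $\omega=\sqrt q\,e^{i\varphi}$. By (2.4), $(t,\omega,\theta,\zeta)$ are smooth coordinates on ${\bf C}^3$ near $w=0$. The $(q,\varphi)$ part of $ds_5^2/\kappa$ equals

$$\frac\chi\psi\Big[|d\omega|^2-\frac{\chi\,(q\,d\varphi)^2}{\psi+q\chi}\Big],$$

which is smooth and positive. At $q=0$ the form $\kappa\Theta=d\arg W$ is closed, so $H$ is smooth as well. The background therefore has no sources on $w=0$ away from $W=0$.

### 2.3 T-duality

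T-duality along $\varphi$ is the Legendre transform of $K$ in $s$ [12]. It produces the Kähler potential $\kappa[u(\delta_{-t}z)+t^2/2]$, and the dual dilaton is $(\mu-t)/2$. Locally this is a flat cylinder with a linear dilaton, times the domain $D$ with metric $\kappa u_{j\bar l}$ and dilaton $\mu/2$.

By (1.1) we have $R_{j\bar l}=-\mu_{j\bar l}$, so $D$ is an incomplete steady Kähler-Ricci soliton. Kähler backgrounds of this kind with more symmetry appear in [12, 13]. For one variable and $W=z^k$ the solution of (1.1) is the $SU(2)/U(1)$ disc $|dz|^2/(1-|z|^2)$. This suggests viewing $D$ as a target space for the Landau-Ginzburg factor of [7], although we will not use that interpretation.

## 3 The Toda Equation near the Branes

We use the De Giorgi-Nash and Schauder estimates and the strong maximum principle in their standard form [14]. In divergence form, (2.1) reads $\partial_q(e^\sigma\sigma_q)+q^{-1}\partial\bar\partial\sigma=0$. So two-sided bounds on $\psi$ give interior bounds on all derivatives. We call $\psi$ a subsolution if the left side of (2.1) is $\ge0$, and a supersolution if it is $\le0$.

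### 3.1 Comparison of solutions

**Lemma 1.** *Let $\psi_1$ be a subsolution and $\psi_2$ a supersolution on $(q_0,q_1)\times U$, with $\psi_1<\psi_2$ near the lateral boundary if there is one. Then $m(q)=\int_U(\psi_1-\psi_2)_+$ is convex. Hence $\psi_1\le\psi_2$ if $m\to0$ at both ends.*

*For a solution, $\int_U\chi_-$ is convex in $\log q$, provided the negative part $\chi_-$ vanishes near the lateral boundary.*

*Proof.* Write $\psi_1-\psi_2=c\,(\sigma_1-\sigma_2)$ with $c>0$ smooth. Then $\sigma_1-\sigma_2$ is a subsolution of the linear elliptic operator $f\mapsto q\partial_q^2(cf)+\partial\bar\partial f$. By Kato's inequality [15] so is its positive part, in the sense of distributions. Integration over $U$ gives $m''\geq0$.

The second statement follows in the same way from the $q$-derivative of (2.1),

$$\partial_q(q\chi_q)+\partial\bar\partial(\chi/\psi)=0.\tag{3.1}$$

This completes the proof. ∎

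The proof is unchanged if $e^\sigma$ is replaced by another smooth function of $\sigma$ with positive derivative.

### 3.2 Regularity at the ends of the interval

**Lemma 2.** *Let $\psi$ be a solution on $(0,q_1)\times U$, where $U$ is a disc with a coordinate in which $h=1$. Suppose that $0<c\le\psi\le1$ and that $\psi\to1$ in $L^1$ as $q\to0$. Then $\psi$ is smooth up to $q=0$. On smaller regions its derivatives are bounded in terms of $c$ and the regions alone. If $\chi\ge0$ and $\chi\not\equiv0$, then $\chi>0$ at $q=0$.*

*Similarly, if $\psi/(1-q)$ lies between two positive constants near $q=1$, then it is smooth up to $q=1$, with uniform bounds.*

*Proof.* Centre the coordinate at any point of $U$. On $|\zeta|\le r$, $q\le r^4$ put

$$\psi_1=e^{-Nf},\qquad f=|\zeta|^4+|\zeta|^2q^{3/4}+q-q^{3/2},\qquad N=2r^{-4}\log(2/c).$$

For small $r$ we have $0\le f\le3r^4$, and $f\ge r^4/2$ on the top and the side. Thus $\psi_1\le c/2$ there, and $\psi_1\geq(c/2)^6$ everywhere. Moreover

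$$\frac{q\,\partial_q^2\psi_1+\partial\bar\partial\log\psi_1}{N}\ge\Big(\frac c2\Big)^6\Big(\tfrac3{16}|\zeta|^2q^{-1/4}+\tfrac34q^{1/2}\Big)-4|\zeta|^2-q^{3/4}.$$

This is non-negative once $r$ is small in terms of $c$. Lemma 1 gives $\psi(q,0)\ge e^{-Nq}$. Hence $Y=(1-\psi)/q$ is locally bounded.

Write $q=|\eta|^2$ with $\eta\in{\bf R}^4$. Then (2.1) becomes

$$\Delta_\eta Y+{\rm div}_\zeta\Big(\frac{\nabla_\zeta Y}{1-|\eta|^2Y}\Big)=0,$$

which is uniformly elliptic. The set $\eta=0$ has zero capacity, so the bounded function $Y$ extends across it as a weak solution. It is smooth by the De Giorgi-Nash and Schauder estimates. Being radial in $\eta$, it is a smooth function of $q$.

With $q=|\omega|^2$, equation (3.1) is elliptic across $\omega=0$. The strong maximum principle then gives the positivity of $\chi$.

Near $q=1$ put $Y=\psi/(1-q)$ and $1-q=|\eta|^2$. Then $\Delta_\eta Y+{\rm div}_\zeta\big(\nabla_\zeta Y/(qY)\big)=0$, and the same argument applies. ∎

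### 3.3 The end produced by one stack

Let $\gamma=k_i/\kappa<1$ and $\nu=(1-\gamma)/\gamma$. Near $\zeta_i$ we can choose the coordinate so that $h=|\zeta|^{-2\gamma}$ exactly. Define $\psi_0>0$ by

$$(1-\gamma)\,q=\psi_0^{-\nu}-|\zeta|^2\psi_0.\tag{3.2}$$

It is smooth on $q\ge0$ except at $(0,0)$, and it equals $h$ at $q=0$. With $v=|\zeta|^2\psi_0^{1+\nu}\in[0,1]$, implicit differentiation gives

$$\chi_0=\frac{(1-\gamma)\psi_0^{1+\nu}}{\nu+v},\qquad p=\frac{1-v}{\nu+v},\qquad \zeta\partial_\zeta\log\psi_0=-\frac v{\nu+v},$$

$$q\,\partial_q^2\psi_0=-\partial\bar\partial\log\psi_0=\frac{\nu^2\psi_0^{1+\nu}(1-v)}{(\nu+v)^3}.$$

So $\psi_0$ solves the Toda equation.

Put $v=\cos^2\vartheta$, $\varpi=\arg\zeta$ and $\ell=-\frac\nu2\sqrt{k_i/(1-\gamma)}\,\log\psi_0$. Substitution in (2.5) yields

$$
\begin{aligned}
ds_5^2&=d\ell^2+(\kappa-k_i)\,d\theta^2+k_i\big[d\vartheta^2+\cos^2\!\vartheta\,(d\theta+d\varpi)^2+\sin^2\!\vartheta\,d\varphi^2\big],\\
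H&=-k_i\,d(\cos^2\!\vartheta)\wedge(d\theta+d\varpi)\wedge d\varphi,\qquad \Phi_5=-\ell\sqrt{1/k_i-1/\kappa}+{\rm const}.
\end{aligned}\tag{3.3}
$$

This is locally ${\bf R}\times S^1\times S^3$, with flux $4\pi^2k_i$ through the sphere. The brane sits at $\ell=-\infty$.

Equation (2.1) and the metric (2.5) are invariant under

$$(T_\lambda\psi)(q,\zeta)=\lambda^{1/\nu}\,\psi\big(\lambda q,\lambda^{1/(2-2\gamma)}\zeta\big).$$

This map fixes $\psi_0$ and translates $\ell$.

**Lemma 3.** *Let $\psi$ be a solution on $(0,q_1]\times\{|\zeta|\le r\}$ with $0<c\le\psi\le h$, and let $\psi\to h$ in $L^1$ as $q\to0$. Then $T_\lambda\psi\to\psi_0$ as $\lambda\to0$, smoothly on compact subsets of $\{q\ge0\}\setminus\{(0,0)\}$.*

*Proof.* The functions $\psi^\Lambda=\Lambda^{-1}\psi_0(\Lambda q,\zeta)$ are $T_\lambda$-invariant solutions. They decrease strictly in $\Lambda$ and have boundary value $h/\Lambda$. Define $\Lambda(q,\zeta)$ by $\psi=\psi^\Lambda$.

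On the top and the side of the region, $\psi$ is bounded above and below. Lemma 1 therefore places $\psi$ between two members of the family, so $\Lambda$ lies between two positive constants. By Lemma 2 and the interior estimates, the functions $T_\lambda\psi$ have smooth subsequential limits. Each limit has boundary value $h$.

Let $\Lambda_+$ be the upper limit of $\Lambda$ at $(0,0)$. Choose points which realize it, and rescale them onto the compact set $q+|\zeta|^{2-2\gamma}=1$. A subsequential limit $\psi_\infty$ satisfies $\psi_\infty\ge\psi^{\Lambda_+}$, with equality at one point.

If that point lies on $q=0$, then $\Lambda_+=1$. Otherwise the strong maximum principle gives $\psi_\infty=\psi^{\Lambda_+}$, and the boundary values again force $\Lambda_+=1$. The lower limit is treated in the same way. Hence $\Lambda\to1$, and every subsequential limit equals $\psi_0$. ∎

It follows that $\chi/\chi_0\to1$ at $(0,0)$. It also follows that (2.5) converges to (3.3), with all derivatives, along this end.

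## 4 Intersecting Five-Branes

### 4.1 The bound on the multiplicities, and uniqueness

Suppose a throat exists. Let $\phi(\zeta)$ be a cut-off function equal to $1$ near $\zeta_i$, whose support contains no other zero of $P$. By (2.1),

$$q\,\partial_q^2\int\psi\,\phi=-\int\log\psi\;\partial\bar\partial\phi .$$

For $q\le\frac12$ we have $\psi(\frac12,\cdot)\le\psi\le h$. So the right side is bounded, since $\partial\bar\partial\phi$ is supported away from $\zeta_i$. Two integrations show that $\int\psi\phi$ stays bounded as $q\to0$. By monotone convergence $h$ is integrable near $\zeta_i$, which means $k_i<\kappa$. This proves the necessity statements in both cases.

For $W=z_1^kz_2^{k'}$ with positive weights, $\kappa$ is a weighted mean of $k$ and $k'$. It cannot exceed both. The weights $(1,0)$ require $k'<k$, and the weights $(0,1)$ require $k<k'$. So there is no throat when $k=k'$.

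In case I, (2.2) gives

$$\int_Sh=A,\tag{4.1}$$

which fixes the modulus of the constant multiplying $W$. Two throats have the same boundary values in $L^1$, so they have the same $\psi$ by Lemma 1. Their difference is then a harmonic function on $S$, hence a constant.

### 4.2 Five-branes on a curve with positive weights

Assume $k_i<\kappa$ for all $i$. Then $h/h_*\in L^r(S)$ for some $r>1$. Normalize $W$ by (4.1). Put

$$f=\log(\psi/h_*),\qquad \Delta=h_*^{-1}\partial\bar\partial,\qquad R=-\Delta\log h_*\ge0 .$$

Equation (2.1) becomes $q\,\partial_q^2e^f+\Delta f=R$.

**Approximation.** The metrics $h_n=(h^{-\kappa}+h_*^{-\kappa}/n)^{-1/\kappa}$ are smooth and increase to $h$. The functions $-\log h_n$ are subharmonic, so $f_n=\log(h_n/h_*)$ satisfies $\Delta f_n\le R$. With $\beta_n(f)=e^f+f/n$, consider on $[1/n,1]\times S$ the problem

$$q\,\partial_q^2\beta_n(f)+\Delta f=R,\qquad f|_{q=1/n}=f_n,\qquad \partial_qf|_{q=1}=0.\tag{4.2}$$

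Modify $\beta_n$ above $\max f_n$ so that $\beta_n'$ lies between two positive constants. Freeze the coefficient $\beta_n'$ in the divergence form of (4.2). The resulting linear problem has a Hölder bound independent of the frozen function. Schauder's fixed point theorem then gives a solution, which is smooth by elliptic regularity.

Lemma 1 also applies with the Neumann condition, which gives $m'(1)\le0$ for the convex function $m$. The function $f_n$ is a supersolution. The function $g(q)$ defined by $\beta_n(g)=(\max R)F(q)-C_0$ is a subsolution, and it lies below $f_n$ for some $C_0$ independent of $n$. Hence

$$-C_0\le\beta_n(f)\le\beta_n(f_n)\le2h/h_*.\tag{4.3}$$

In particular the modification of $\beta_n$ has no effect.

Since $f\le f_n$, the function $-\partial_q\beta_n(f)$ is non-negative at $q=1/n$. It vanishes at $q=1$. By the second part of Lemma 1, $f$ is non-increasing in $q$.

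**Uniform bounds.** Integrating (4.2) over $S$ gives $\int\beta_n(f)h_*=AF(q)+c_n$. By (4.1) and the boundary value at $q=1/n$, we have $c_n\to0$.

Fix $0<q_1<q_2<1$ and a smooth function $\phi(q)\geq0$ supported in $(q_1,q_2)$, with integral $1$. Then

$$\Delta\int f\phi\,dq=R-\int\beta_n(f)\,(q\phi)''\,dq .$$

By (4.3) the right side is bounded in $L^r(S)$. Since $W^{2,r}\subset C^0$ in two dimensions, $\int f\phi\,dq$ has bounded oscillation on $S$. Monotonicity in $q$ then gives the Harnack inequality

$$\sup_Sf(q_2,\cdot)\le\inf_Sf(q_1,\cdot)+C(q_1,q_2).$$

The integral $\int\beta_n(f)h_*$ is bounded below by a positive constant at $q_2$, so the left side is bounded below. The same integral is bounded above at $q_1$, so the infimum on the right is bounded above. Thus $f$ is bounded on compact subsets of $(0,1)\times S$, uniformly for large $n$.

**The limit.** A subsequence converges smoothly to a solution $\psi>0$ of the Toda equation with $\chi\ge0$, $\psi\le h$ and (2.2). Equations (2.2) and (4.1) imply that $\psi\to h$ in $L^1$ as $q\to0$, and that $\psi\to0$ in $L^1$ as $q\to1$. The strong maximum principle for (3.1) gives $\chi>0$.

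For $q\le\frac12$ we have $\psi\ge\psi(\frac12,\cdot)$, so Lemmas 2 and 3 apply along $q=0$. For $q\ge\frac12$, comparison with the supersolution $C(1-q)h_*$ gives $\psi\le C(1-q)h_*$.

Section 2.1 now produces $u$ on $D\setminus\{0\}$, with the required behaviour at the outer ends of the orbits. Since $\psi(q,\cdot)>0$ for every $q<1$, we have $\mu\to0$ as $z\to0$.

### 4.3 Regularity at $z=0$

The origin of $D$ corresponds to the points $z=0$, $w\ne0$, where there are no branes. We must show that $u$ is smooth there.

**Continuity.** Since $\mu>0$, the function $u$ is bounded above near $0$ and extends plurisubharmonically. Since $\mu\to0$, we have $u=o(\log|z|)$.

Take a small ball $|z|\le2r$ on which $e^\mu<N^2$. The function $N|z|^2+\epsilon\log|z|^2-u$ tends to $-\infty$ at $0$. It has no interior maximum, because $N^2\le\det u_{j\bar l}$ would hold there. Letting $\epsilon\to0$ shows that $u$ is bounded below.

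The function $y\mapsto u(y^az_1,y^bz_2)$ is subharmonic and rotation invariant, so $u(z)\ge u(0)$. Together with upper semicontinuity, this shows that $u$ is continuous.

**Second derivatives.** We adapt the second difference argument of Bedford and Taylor [16]. By (1.1), the function $U(z,t)=u(\delta_tz)$ satisfies

$$U_t=\log\det U_{j\bar l}-t\qquad(z\neq0).$$

Fix a vector ${\bf e}$ with $|{\bf e}|\le r/2$. On the region $-T\le t\le0$, $|\delta_tz|\le r$, consider

$$Z=\tfrac12\big[U(z+{\bf e},t)+U(z-{\bf e},t)\big]-U(z,t)+\epsilon\log\big(|z|^2|z+{\bf e}|^2|z-{\bf e}|^2\big)-\epsilon t .$$

It equals $-\infty$ at the three singular points. Suppose it has a maximum with $t>-T$ and $|\delta_tz|<r$. There $Z_t\ge0$ and $Z_{j\bar l}\le0$.

The logarithm is plurisubharmonic. So the mean of the complex Hessians of $U$ at $z\pm{\bf e}$ is at most the Hessian at $z$. Concavity and monotonicity of $\log\det$ then give $Z_t\le-\epsilon$, a contradiction.

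On the boundary $|\delta_tz|=r$ the second difference is at most $C|{\bf e}|^2$, because $u$ is smooth away from $0$ and $|\delta_t{\bf e}|\le|{\bf e}|$. At $t=-T$ it tends to zero uniformly as $T\to\infty$, because $u$ is continuous and $\delta_{-T}{\bf e}\to0$. Letting $\epsilon\to0$ and then $T\to\infty$, we obtain

$$u(z+{\bf e})+u(z-{\bf e})-2u(z)\le C|{\bf e}|^2,\qquad|z|\le r .$$

So the real Hessian of $u$ is bounded above. Its trace is non-negative, hence $u\in C^{1,1}$ and $e^\mu$ is Lipschitz.

Dinew, Zhang and Zhang [17] proved that a $C^{1,1}$ plurisubharmonic solution of $\det u_{j\bar l}=f$, with $0<f\in C^\alpha$, is $C^{2,\alpha}$. Schauder estimates then show that $u$ is smooth. This proves part 1.

### 4.4 Intersection of NS 5-branes with NS$'$ 5-branes

Now let $W=z_1^kP(\zeta)$ with $\zeta=z_2$ and $k'=\deg P<k$. Here $\xi=z_1$ and $h=|P|^{-2/k}$.

**Barriers.** For $\epsilon>0$ put $h_\epsilon=(|P|^2+\epsilon)^{-1/k}$ and

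$$m_\epsilon=\sup\big(-h_\epsilon^{-1}\partial\bar\partial\log h_\epsilon\big)=\sup\frac\epsilon k\,|P'|^2\,(|P|^2+\epsilon)^{\frac1k-2}.$$

We have $|P'|^2\le C(1+|P|^2)^{1-1/k'}$. Therefore $m_\epsilon$ is finite, and $m_\epsilon\le C\epsilon^{1/k-1/k'}\to0$ as $\epsilon\to\infty$. The function

$$\psi_\epsilon=(1-q+m_\epsilon\,q\log q)\,h_\epsilon$$

is a subsolution on the interval of $q$ where it is positive. If $m_\epsilon<1$, then $\psi_\epsilon\ge(1-m_\epsilon)(1-q)h_\epsilon$ on all of $(0,1)$.

The function $(1-q)h$ is a solution away from the zeros of $P$, and it lies strictly above every $\psi_\epsilon$. On a small disc around each zero we use a second upper barrier, the solution $\psi^\Lambda$ of section 3.3. We take $\Lambda<1$ so small that $\psi^\Lambda>h$ on the boundary circle for $0\le q\le1$. By Lemma 1 it lies above every $\psi_\epsilon$, and strictly so after decreasing $\Lambda$.

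**Existence.** Exhaust $(0,1)\times{\bf C}$ by bounded smooth domains. On the $n$-th domain choose smooth positive boundary data. We take them strictly below the upper barriers and strictly above $\psi_\epsilon$ for $\epsilon=2^l$, $|l|\le n$.

Constants solve the Toda equation on ${\bf C}$, so they provide a priori bounds. The fixed point argument of section 4.2 then solves each Dirichlet problem. By Lemma 1 the solutions lie between the barriers. A subsequence converges smoothly to a solution with

$$\psi_\epsilon\le\psi\le(1-q)h\qquad\text{for all }\epsilon=2^l.\tag{4.4}$$

Letting $\epsilon\to0$ shows that $\psi\to h$ in $L^1_{\rm loc}$ as $q\to0$. Taking one large $\epsilon$ gives $\psi\ge c(1-q)$ locally in $\zeta$. Over a disc around a zero of $P$, Lemma 1 gives $\psi\le C(1-q)$ for $q\geq\frac12$. So Lemmas 2 and 3 apply along $q=0$, and Lemma 2 applies along $q=1$.

**The region $\zeta\to\infty$.** For fixed $\epsilon$ we have $h_\epsilon/h\to1$ at infinity. Since $m_\epsilon\to0$ as $\epsilon\to\infty$, (4.4) shows that $\psi/((1-q)h)\to1$ uniformly in $q$.

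At infinity $h|d\zeta|^2$ is a flat cone of angle $2\pi(1-k'/k)$. Apply Lemma 2 and the interior estimates on unit discs of this metric. The convergence then holds with all derivatives, up to $q=0$ and $q=1$. With $q=\sin^2\vartheta$, the metric (2.5) approaches

$$k\big[d\vartheta^2+\cos^2\!\vartheta\,\Theta^2+\sin^2\!\vartheta\,d\varphi^2+h|d\zeta|^2\big],\qquad d\Theta=0,\tag{4.5}$$

with $k$ units of flux on the three-sphere.

**Positivity.** By (4.4) we have $\chi>0$ at $q=1$, and $\chi\ge h$ at $q=0$ away from the zeros of $P$. By Lemma 3, $\chi>0$ near the points $(0,\zeta_i)$. For large $\zeta$ we have $\chi/h\to1$. So $\chi_-$ has compact support in $(0,1)\times{\bf C}$, and it vanishes by Lemma 1. The strong maximum principle gives $\chi>0$.

**Regularity at $z_1=0$.** We have $|z_1|^2=(1-q)Y$ with $Y$ smooth and positive up to $q=1$. Hence $\mu/|z_1|^2$ is a smooth positive function of $(|z_1|^2,\zeta)$. Also $G(0,\zeta)$ is smooth, since $\sigma=\log(1-q)+\log Y$ is integrable in $\mu$. Therefore

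$$u=G(0,\zeta)+\int_0^{|z_1|^2}\mu\;d\log|z_1|^2$$

is smooth across $z_1=0$. It is strictly plurisubharmonic there by (1.1). This proves part 2.

### 4.5 The global geometry

In both cases, section 2.2 and Lemma 2 show that the background is smooth on ${\bf C}^3\setminus\{W=w=0\}$. The field equations and the supersymmetry conditions extend to $w=0$ by continuity. By (2.4) this space is ${\bf R}_t\times M_5$, where

$$M_5=\{|w|^2=e^{-\mu(z)}\}$$

and $e^{-\mu}$ is set to zero on $\partial D$.

Remove from $M_5$ the parts lying over neighbourhoods of the points $(0,\zeta_i)$, and in case II also the region of large $\zeta$. What remains is compact. On the removed parts the fields converge with all derivatives to (3.3) or (4.5). Hence $M_5$ is complete and has bounded curvature, which proves part 3.

The junction of the branes lies at $\rho=-\infty$. In case II the larger stack lies there as well.

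## 5 The CGHS and BTZ Geometries

The field equations are

$$R_{MN}+2\nabla_M\nabla_N\Phi=\tfrac14H_{MPQ}H_N{}^{PQ},\qquad d(e^{-2\Phi}*H)=0,$$

$${\cal C}:=4|\nabla\Phi|^2-2\nabla^2\Phi-\tfrac16H_{MNP}H^{MNP}=0 .$$

For a direct product in which $\Phi$ and $H$ are sums over the factors, the first two equations hold factor by factor, and ${\cal C}$ is additive. The line ${\bf R}_\rho$ contributes $4/\kappa$. So $M_5$ solves the first two equations and has ${\cal C}=-4/\kappa$. As a check, the end (3.3) gives $4(1/k_i-1/\kappa)-4/k_i=-4/\kappa$.

The two-dimensional black hole [2] solves the first two equations with ${\cal C}=4/\kappa$. We therefore obtain the non-extremal solution

$$ds^2=-\tanh^2\!r\,(dx^0)^2+\kappa\,dr^2+d\vec x_3^{\,2}+ds_5^2,\qquad e^{2\Phi}=\frac{g_h^2\,e^{2\Phi_5}}{\cosh^2r},\tag{5.1}$$

with $H$ as in (2.5) and $g_h$ constant. Its horizon is ${\bf R}^3\times M_5$, and its temperature is $1/(2\pi\sqrt\kappa)$.

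The BTZ black hole of radius $\sqrt\kappa$, with constant dilaton and $H=2\,{\rm vol}/\sqrt\kappa$, also solves the first two equations with ${\cal C}=4/\kappa$. So $BTZ_3\times M_5\times T^2$ is a solution, which proves part 4. The T-duality between $BTZ_3$ and $BH_2\times S^1$ [18], used in [3] for parallel branes, does not act on $M_5$. It therefore relates these two backgrounds as well.

In case I the entropy per unit three-volume is finite, although $M_5$ is not compact. Indeed (2.5) gives

$$e^{-2\Phi_5}{\rm vol}_5=\tfrac12\kappa^{5/2}\chi\,dq\,d\theta\,d\varphi\,d^2\zeta .$$

The angle $\theta$ has period $2\pi(a+b)$, and $\int_0^1\chi\,dq=h$. By (4.1),

$$\int_{M_5}e^{-2\Phi_5}\,{\rm vol}_5=2\pi^3\,\kappa^{5/2}\,\frac{(a+b)^2}{ab}.$$

The level agrees with the proposal of [7], which was formulated for isolated singularities. For five-branes on $W=0$ it predicts a level $1/r_\Omega$ with $r_\Omega=(a+b)/d$, and this is $\kappa$. Replacing $W$ by $W^N$ leaves $\psi$ unchanged and multiplies $ds_5^2$ by $N$. The curvature is then uniformly $O(1/N)$. As for parallel branes, the string coupling grows down the throat of each stack.

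All of these statements concern two-derivative supergravity. Non-existence and uniqueness are proved within the ansatz (1.1), (2.3), and we do not claim uniqueness in case II. We have not constructed an asymptotically flat non-extremal intersection with (5.1) as its limit. So the U-duality of [3] that restores the flat asymptotic region remains open for intersecting branes.
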